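\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{hyperref}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{NaC}{Notation and Convention}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bJ}{{\mathbb J}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\OP}{{\mathbb{OP}}^2}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bs}{\boldsymbol}
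\newcommand{\red}{\mathrm{red}}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}

\title{The Cayley plane via Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Hilbert scheme of twelve or more points on a smooth threefold has, up to a smooth factor, the singularity of the cone over the complex Cayley plane. At these points the Donaldson--Thomas potential is stably equivalent to the $E_6$-invariant cubic form in $27$ variables. The proof never computes the potential. It identifies it by combining linkage theory with Zak's classification of Severi varieties. As applications, we compute the stalk of the perverse sheaf of vanishing cycles, and we show that this germ does not occur along the zero section of any $-1$-shifted cotangent scheme.
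\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{History}

Moduli spaces of stable sheaves on Calabi--Yau threefolds are locally critical loci. Their virtual counts are governed by the local potentials, through the Behrend function \cite{Beh09} and the perverse sheaf of vanishing cycles \cite{BBDJS15}. The best understood critical loci are the $-1$-shifted cotangent schemes $\bfT^*[-1]\bs{Y}$ of quasi-smooth derived schemes, whose potentials are linear in the fibre coordinates. For these, Kinjo showed that the vanishing cycles recover the Borel--Moore homology of $\bs{Y}$ \cite{Kin22} and, given a global resolution, its virtual fundamental class \cite{Kin21}. It is natural to ask which other potentials occur in the moduli problems of Donaldson--Thomas theory.

The basic test case is $\Hilb^n(\bA^3)$. It is the critical locus of the function $F=\Tr X[Y,Z]$ on the noncommutative Hilbert scheme, a smooth variety of dimension $2n^2+n$ \cite{BBS13}. Most of these variables can be eliminated at any given point, but the function that remains is hard to identify.

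The first singularity appears for $n=4$, at the square of a maximal ideal. Up to a smooth factor it is the cone over $\Gr(2,6)$ \cite{Kat94}, and the potential is the Pfaffian of a skew-symmetric $6\times 6$ matrix \cite{DS09}. Hu \cite{Hu21} and Jelisiejew--Ramkumar--Sammartano \cite{JRS24} found the same cone at many other points. The latter authors also related the singularities of $\Hilb^n(\bA^3)$ to linkage, a point of view that we adopt here. See \cite{Jel23} for a survey of open problems.

The Pfaffian is linear in the entries of one row, so its critical locus is again the truncation of a shifted cotangent scheme. In this paper we exhibit a singularity of $\Hilb^n(\bA^3)$ which is not of that kind and which has an exceptional symmetry group.

\subsection{Results}

Let $\bJ$ be the $27$-dimensional exceptional Jordan algebra over $\bC$ and let $N$ be its norm, the $E_6$-invariant cubic form. The critical locus
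\[
\cC\coloneqq\Crit(N)\subset\bJ
\]
is the $17$-dimensional affine cone over the Cayley plane $\OP\subset\bP^{26}$.

Write $S=\bC[x,y,z]$ and $\fm=(x,y,z)$. Throughout the paper we fix
\[
h\in\{2,5\},\qquad n=10+h\in\{12,15\}.
\]
For a subspace $V\subset S_3$ of codimension $h$, the ideal $I_V\coloneqq(V)+\fm^4$ has colength $n$. For general $V$, it is generated by eight or five general cubics, respectively.

\begin{thm}[= Theorem \ref{thm:main}]\label{thm:intro}
Let $V\subset S_3$ be a general subspace of codimension $h$.
\begin{itemize}
\item[(i)] Near $I_V$, the potential $F$ is analytically equivalent to the sum of $N$ and a quadratic form in other variables. There is an isomorphism of analytic germs
\[
(\Hilb^n(\bA^3),I_V)\cong(\cC\times\bA^{3n-17},0).
\]
\item[(ii)] The scheme parametrizing ideals $J\subset S$ whose ideal of top degree forms is $I_V$ is isomorphic to $\cC\times\bA^3$.
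\end{itemize}
\end{thm}

Statement (ii) gives a construction of the Cayley plane from ternary cubics. Fix five general cubic forms. Consider all ways of adding lower order terms so that the five equations still define a scheme of length $15$. Discard the translates of the original system, and divide by translations and dilations. The result is $\OP$.

The theorem has the following consequences. Here $\varphi$ denotes the perverse sheaf of vanishing cycles of $F$.

\begin{cor}[= Corollaries \ref{cor:sing}, \ref{cor:stalk} and \ref{cor:nocut}]
Let $V$ be general.
\begin{itemize}
\item[(i)] For every smooth quasi-projective threefold $M$ and every $m\geq12$, the singular locus of $\Hilb^m(M)$ has an irreducible component of dimension $3m-17$. In particular it is reducible.
\item[(ii)] The stalk of $\varphi$ at $I_V$ has cohomology $\bQ$ in degrees $-3n$, $-3n+8$ and $-3n+17$, and no other cohomology.
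\item[(iii)] The germ of $\Hilb^n(\bA^3)$ at $I_V$ is not isomorphic to the germ of $t_0(\bfT^*[-1]\bs{Y})$ at a point of the zero section, for any quasi-smooth derived scheme $\bs{Y}$.
\end{itemize}
\end{cor}

\subsection{Strategy of the proof}

The moduli problem has no visible $E_6$-symmetry, so we recognize the cubic $N$ from the projective geometry of its singular locus.

Modulo translations, the tangent space at $I_V$ consists of the variations of $V$ and a $27$-dimensional space in degree $-1$. By homogeneity, the potential reduces to a family of cubic forms on the latter space. These cubics are singular along the cone of inhomogeneous ideals with top degree forms $I_V$.

The Betti numbers of $I_V$ are minimal among those not covered by the ADE classification of Guerrieri--Ni--Weyman \cite{GNW24}. We show that the local Betti numbers drop at every point of the cone other than the vertex. Hence all these points are smooth points of the Hilbert scheme. This produces a smooth variety of dimension $16$ in $\bP^{26}$ whose secant lines lie on a cubic hypersurface.

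By Zak's theorem \cite{Zak93}, this variety is the Cayley plane provided that it spans $\bP^{26}$. Using the Hessian of the cubic, we show that otherwise its cone spans a vector space of dimension exactly $22$. On the other hand, the action of a finite Heisenberg group forces the dimension of the span to be divisible by $3$.

\subsection{Lie theoretic interpretation}

To a free resolution of length three whose differentials have ranks $r_1,r_2,r_3$, Weyman \cite{Wey18} attaches the graph $T_{r_1+1,r_2-1,r_3+1}$. The resolutions of our ideals give the affine diagram $\widetilde{E}_8$. These Betti numbers were singled out by Christensen--Veliche--Weyman \cite{CVW19} as boundary cases for the licci property. Theorem \ref{thm:intro} supplies the last row of the following table.
\[
\begin{array}{c|c|c|c|c}
\text{module} & \text{Betti numbers} & \text{graph} & \text{potential} & \text{singular locus}\\ \hline
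(S/\fm)^{\oplus2} & (2,6,6,2) & \widetilde{E}_6 & \det & \bP^2\times\bP^2\\
S/\fm^2 & (1,6,8,3) & \widetilde{E}_7 & \mathrm{Pf} & \Gr(2,6)\\
S/I_V & (1,8,9,2),\ (1,5,9,5) & \widetilde{E}_8 & N & \OP
\end{array}
\]
The first row records that $\Tr X[Y,Z]$ is a multiple of the determinant on $\mathfrak{sl}_2^{\oplus3}$. Thus the three affine diagrams of type $E$ match three of the four Severi varieties. The table is not used in the proofs.

\subsection{Limitations}

This work grew out of an attempt to decide whether $\Hilb^m(\bA^3)$ can have a component of dimension less than $3m$, a question listed in \cite{Jel23}. We do not answer that question. Our theorem is a local statement about general members of two families of ideals, and we make no claim about special $V$.

\subsection{Structure of the paper}

Section \ref{sec:prelim} collects the results that we quote.

Section \ref{sec:cubic} proves a dichotomy for cubic forms with a smooth critical cone.

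Section \ref{sec:lifts} constructs such a cubic form from the Hilbert scheme.

Section \ref{sec:main} proves Theorem \ref{thm:intro}.

Section \ref{sec:app} deduces the corollaries and poses a question.

\begin{NaC}
\hspace{2em}
\begin{itemize}
\item We work over $\bC$. The projective space $\bP(E)$ parametrizes lines in $E$.
\item We abbreviate $H\coloneqq\Hilb^n(\bA^3)$ and $A_V\coloneqq S/I_V$.
\item We let $G$ be the Grassmannian of codimension $h$ subspaces of $S_3$. Its dimension is $16$ for $h=2$ and $25$ for $h=5$. In both cases
\begin{equation}\label{eq:twenty}
3n-\dim G=20.
\end{equation}
\item For a function $f$, we write $(\partial f)$ for the ideal generated by all its first partial derivatives.
\end{itemize}
\end{NaC}

\section{Preliminaries}\label{sec:prelim}

\subsection{The Cayley plane}

We use the following classical facts; see \cite{Zak93, LM03} for the projective geometry and \cite{MT91} for the topology.
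\begin{itemize}
\item[(C1)] The variety $\OP\subset\bP(\bJ)$ is the closed orbit of $E_6$ and has dimension $16$. It is linearly normal, its homogeneous ideal is $(\partial N)$, and its secant variety is the irreducible hypersurface $\{N=0\}$.
\item[(C2)] We have $H^1(\OP,\cO)=H^1(\OP,T_{\OP})=0$, as for any rational homogeneous variety \cite{Bot57}.
\item[(C3)] Linear subspaces of $\bP(\bJ)$ contained in $\OP$ have dimension at most $5$.
\item[(C4)] The stabilizer of $N$ in $\GL(\bJ)$ is $E_6$, which lies in $\SL(\bJ)$. The hypersurface $\{N=1\}\cong E_6/F_4$ has the rational cohomology of $S^9\times S^{17}$.
\end{itemize}

A cubic form which is singular at two distinct points of projective space vanishes on the line joining them. Together with (C1), this gives:
\begin{equation}\label{eq:unique}
\text{every cubic form on $\bJ$ singular along $\OP$ is a multiple of $N$.}
\end{equation}

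\begin{thm}[Zak \cite{Zak93}]\label{thm:zak}
Let $X\subset\bP^r$ be a smooth irreducible closed subvariety of dimension $k>0$ which spans $\bP^r$. If $\Sec X\neq\bP^r$, then $r\geq\frac32k+2$. If moreover $(k,r)=(16,26)$, then $X$ is projectively equivalent to $\OP$.
\end{thm}

\subsection{The Hilbert scheme as a critical locus}\label{ssec:crit}

Let $W$ be the quotient by $\GL_n$ of the space of quadruples $(X,Y,Z,\xi)$, where $X,Y,Z$ are $n\times n$ matrices and $\xi\in\bC^n$ is a cyclic vector for them. It is a smooth variety, and $H=\Crit(F)$ as schemes, where $F=\Tr X[Y,Z]$ \cite{BBS13}. Dilations of $\bA^3$ give an action of $\bC^*$ on $W$, and we normalize weights so that $F$ has weight $3$.

Let $W^c\subset W$ be the locus where $X,Y,Z$ are traceless, and put $H^c=H\cap W^c$. Thus $H^c$ parametrizes subschemes with barycentre at the origin. The function $F$ is invariant under translations, so
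\[
W=W^c\times\bA^3,\qquad H=H^c\times\bA^3,\qquad H^c=\Crit(F|_{W^c}).
\]

Let $I$ be a homogeneous ideal of colength $n$ and put $A=S/I$. The tangent space to $H$ at $I$ is the graded vector space $\Hom_S(I,A)=\Ext^1_S(A,A)$. Linear functions on its degree $j$ part have weight $-j$. The three infinitesimal translations have degree $-1$. Graded Serre duality reads
\begin{equation}\label{eq:serre}
\Ext^1_S(A,A)_j\cong\bigl(\Ext^2_S(A,A)_{-3-j}\bigr)^\vee.
\end{equation}

\subsection{Smoothness and smoothability}

An ideal is called \emph{licci} if it is in the linkage class of a complete intersection.

\begin{thm}[Guerrieri--Ni--Weyman \cite{GNW24}]\label{thm:gnw}
Let $J$ be a perfect ideal of grade three in a local noetherian $\bC$-algebra, whose quotient has Betti numbers $(1,\,3+d,\,2+d+t,\,t)$. If
\begin{equation}\label{eq:dynkin}
\frac1{d+1}+\frac1{t+1}>\frac12,
\end{equation}
then $J$ is licci.
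\end{thm}

Finite licci subschemes of a smooth variety are unobstructed and smoothable \cite{Buc81, HU87}; see also \cite{JRS24}. Deformations of a finite subscheme decompose as a product over the points of its support. We obtain the following criterion.

\begin{cor}\label{cor:smooth}
If $J\in H$ satisfies \eqref{eq:dynkin} at every point of its support, then $H$ is smooth of dimension $3n$ at $J$.
\end{cor}

We need one more result, in lengths $12$ and $15$ only.

\begin{thm}[Douvropoulos--Jelisiejew--N{\o}dland--Teitler \cite{DJNT17}]\label{thm:djnt}
Let $I\subset S$ be an ideal of colength at most $95$ with $\fm^{s+1}\subset I\subset\fm^s$ for some $s$. Then $\Spec S/I$ is a limit of reduced subschemes of $\bA^3$.
\end{thm}

\section{Cubic forms with a smooth critical cone}\label{sec:cubic}

Let $f$ be a cubic form on a vector space $E$, and let $X\subset\bP(E)$ be a smooth irreducible closed subvariety of positive dimension. We say that $f$ is \emph{Morse--Bott along $X$} if two conditions hold at every nonzero point $u$ of the affine cone over $X$:
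\begin{itemize}
\item the differential of $f$ vanishes at $u$;
\item the kernel of the Hessian of $f$ at $u$ is the tangent space to the cone.
\end{itemize}

\begin{prop}\label{prop:dichotomy}
Assume that $\dim E=27$, that $\dim X=16$, and that $f$ is Morse--Bott along $X$. Let $L\subset E$ be the span of the cone over $X$. Then either $\dim L=22$, or there is a linear isomorphism $E\cong\bJ$ carrying $X$ to $\OP$ and $f$ to $N$.
\end{prop}

\begin{proof}
The Hessian has rank $10$ along $X$, so $f\neq0$. Since $f$ is singular along $X$, it vanishes on $\Sec X$.

Suppose first that $L=E$. Then Theorem \ref{thm:zak} identifies $X$ with $\OP$. By \eqref{eq:unique}, $f$ is a nonzero multiple of $N$, and we can rescale to get $f=N$.

Now suppose that $L\neq E$. Then $\dim\bP(L)<26$, so Theorem \ref{thm:zak} gives $\Sec X=\bP(L)$. Hence $f|_L=0$, and $L$ is isotropic for the Hessian of $f$ at each point of $L$. A quadratic form of rank $10$ on $E$ has no isotropic subspace of codimension less than $5$. Therefore
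\[
\codim L\geq5.
\]

For the opposite inequality, let $\cN$ be the quotient of $E\otimes\cO_X$ by the subbundle of tangent spaces to the cone. It has rank $10$. The Hessian depends linearly on the point, so it defines a symmetric isomorphism $\cN\cong\cN^\vee(1)$. Its inverse is a nondegenerate symmetric pairing
\[
\cN^\vee\otimes\cN^\vee\to\cO_X(-1).
\]
The annihilator $L^\perp\subset E^\vee$ gives a trivial subbundle $L^\perp\otimes\cO_X\subset\cN^\vee$. This subbundle is isotropic because $H^0(X,\cO_X(-1))=0$. So $\dim L^\perp\leq5$, and we conclude that $\dim L=22$.
\end{proof}

\section{Lifts of homogeneous ideals}\label{sec:lifts}

In this section we produce the data of Proposition \ref{prop:dichotomy} from the ideal $I_V$.

\subsection{Resolutions and tangent spaces}

Let $G^\circ\subset G$ be the open set of those $V$ for which $S_1\cdot V=S_4$ and the socle of $A_V$ is concentrated in degree $3$.

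\begin{lem}\label{lem:res}
The set $G^\circ$ is nonempty. For $V\in G^\circ$, the minimal free resolution of $A_V$ has the form
\begin{align*}
0\to S(-6)^2\xrightarrow{d_3}S(-4)^9\xrightarrow{d_2}S(-3)^8\xrightarrow{d_1}S &\qquad\text{if }h=2,\\
0\to S(-6)^5\xrightarrow{d_3}S(-5)^9\xrightarrow{d_2}S(-3)^5\xrightarrow{d_1}S &\qquad\text{if }h=5.
\end{align*}
\end{lem}

\begin{proof}
Consider
\[
V_1=\langle x^3,\ y^3,\ z^3,\ xyz,\ x^2y+y^2z+z^2x\rangle.
\]
The multiples of the first four cubics include every quartic monomial except $x^2y^2$, $y^2z^2$ and $z^2x^2$. Modulo these multiples, the last cubic produces the three missing monomials. So $S_1\otimes V_1\to S_4$ is bijective. A nonzero socle element $q$ of degree two would give the nonzero element $x\otimes yq-y\otimes xq$ of the kernel. Hence $V_1\in G^\circ$ when $h=5$.

When $h=2$, the first condition holds for every $V\supset V_1$. The second holds for the space of cubics apolar to the pencil $\langle xyz,\ x^3+y^3+z^3\rangle$, because the six first partial derivatives of this pencil span all quadrics. Both conditions are open and $G$ is irreducible, so $G^\circ\neq\emptyset$.

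The ideal $I_V$ begins in degree $3$ and $A_V$ ends in degree $3$. Hence for $i\geq1$ the $i$-th term of the resolution is generated in degrees $i+2$ and $i+3$. The two conditions defining $G^\circ$ exclude degree $4$ for $i=1$ and degree $5$ for $i=3$. The remaining Betti numbers can be read off from
\[
(1-s)^3(1+3s+6s^2+hs^3)=1-(10-h)s^3+(15-3h)s^4+(3h-6)s^5-hs^6.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:tangent}
Let $V\in G^\circ$ and put $T_j=\Hom_S(I_V,A_V)_j$. Then $T_0$ is the tangent space to $G$, we have $\dim T_{-1}=30$, and $T_j=0$ for all other $j$.
\end{lem}

\begin{proof}
Write $A=A_V$. The ideal is generated in degree $3$ and $A_{\geq4}=0$. Therefore $T_j=0$ for $j>0$ and $T_0=\Hom(V,S_3/V)$.

Let $h=5$. The degree $j$ part of $\Ext^*_S(A,A)$ is computed by the complex
\[
A_j\to A_{3+j}^5\to A_{5+j}^9\to A_{6+j}^5.
\]
For $j\geq-1$ the third term vanishes, so $\Ext^2_S(A,A)_j=0$. By \eqref{eq:serre}, $T_j=0$ for $j\leq-2$. Moreover $T_{-1}=A_2^5$ has dimension $30$.

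Let $h=2$. Now the complex is
\[
A_j\to A_{3+j}^8\to A_{4+j}^9\to A_{6+j}^2.
\]
For $j\leq-2$, the middle map does not change when $A$ is replaced by $S$. Hence $T_j=\Hom_S(I_V,S)_j=S_j=0$. By \eqref{eq:serre}, we get $\Ext^2_S(A,A)_{-1}=0$. Since $A_5=0$, this says that $A_2^8\to A_3^9$ is surjective. Thus $\dim T_{-1}=48-18=30$.
\end{proof}

\subsection{The cone of lifts}

Let $U\subset H$ be the open subscheme of ideals $J$ such that $S_{\leq2}\to S/J$ is injective and $S_{\leq3}\to S/J$ is surjective. Taking the kernel of $S_3\to(S/J)/S_{\leq2}$ defines a morphism
\[
\rho\colon U\to G.
\]
Comparing Hilbert functions, we see that the points of $\rho^{-1}(V)$ are exactly the ideals whose ideal of top degree forms is $I_V$. We call them the \emph{lifts} of $I_V$. The scheme in Theorem \ref{thm:intro}(ii) is by definition this fibre.

The morphism $\rho$ is affine. Indeed, $G$ is covered by the affine open sets on which a fixed set $B$ of $h$ cubic monomials is a basis of $S_3/V$. The preimage of such a set is the standard affine chart of $H$ on which $B$ and the monomials of degree at most two form a basis of $S/J$.

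The coordinate ring of this chart is generated by the entries of the matrices of multiplication by $x,y,z$. Each entry is either a constant or the coefficient of a basis monomial in the expansion of a monomial of degree $3$ or $4$. So all generators have nonnegative weight. The fixed locus $U^{\bC^*}$ parametrizes homogeneous ideals with Hilbert function $(1,3,6,h)$, and $\rho$ identifies it with $G$.

Put $U^c=U\cap H^c$. Since $\rho$ is invariant under translations, $U=U^c\times\bA^3$ over $G$. By the above, $U^c$ is the relative spectrum of a finitely generated graded algebra
\[
\cR=\bigoplus_{k\geq0}\cR_k,\qquad\cR_0=\cO_G.
\]
We write $\Sigma_V$ for the fibre of $U^c$ over $V$. It is a cone with vertex $I_V$.

\begin{lem}\label{lem:potential}
Let $V\in G^\circ$. There are homogeneous formal coordinates $(v,u,u')$ on $W^c$ at $I_V$ such that
\[
F=f(v,u)+q(u'),
\]
with the following properties. The $\dim G$ variables $v$ have weight $0$, and the $27$ variables $u$ have weight $1$. The function $q$ is a nondegenerate quadratic form, and $f$ is a cubic form in $u$ with coefficients in $\bC[[v]]$. Moreover, there is an isomorphism of graded rings
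\begin{equation}\label{eq:graded}
\cR\otimes_{\cO_G}\widehat{\cO}_{G,V}\cong\bC[[v]][u]/(\partial f).
\end{equation}
\end{lem}

\begin{proof}
The kernel of the Hessian of $F|_{W^c}$ at $I_V$ is the tangent space to $H^c$. By Lemma \ref{lem:tangent}, it is the sum of $T_0$ and a $27$-dimensional subspace of $T_{-1}$. Choose a $\bC^*$-invariant complement and apply the formal Morse lemma with parameters. Its proof by completing squares uses only homogeneous substitutions. We obtain $F=f(v,u)+q(u')$ with $f$ of weight $3$. Since $v$ has weight $0$ and $u$ has weight $1$, the series $f$ is a cubic form in $u$.

It follows that $\widehat{\cO}_{H^c,I_V}\cong\bC[[v,u]]/(\partial f)$, compatibly with weights. The left-hand side is also $\prod_k\cR_k\otimes\widehat{\cO}_{G,V}$. Taking the direct sum of the weight spaces gives \eqref{eq:graded}.
\end{proof}

In particular $\Sigma_V$ is embedded as a cone in the vector space $E\cong\bC^{27}$ with coordinates $u$. We write $X_V\subset\bP(E)$ for its projectivization.

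\subsection{Smoothness of the lifts}

The next lemma is the place where the particular values of $h$ matter most.

\begin{lem}\label{lem:key}
Let $V\in G^\circ$, and let $J$ be a lift of $I_V$ which is not a translate of $I_V$. Then $H$ is smooth of dimension $3n$ at $J$.
\end{lem}

\begin{proof}
Let $\widetilde{J}\subset S[w]$ be the homogenization of $J$, and put $\widetilde{A}=S[w]/\widetilde{J}$. The element $w$ is a nonzerodivisor on $\widetilde{A}$, and $\widetilde{A}/w\widetilde{A}=A_V$. Hence $\widetilde{A}$ is Cohen--Macaulay, and its minimal graded resolution $(\tilde{d}_1,\tilde{d}_2,\tilde{d}_3)$ reduces modulo $w$ to the one in Lemma \ref{lem:res}. Setting $w=1$ gives a free resolution of $S/J$. In the notation of Theorem \ref{thm:gnw}, its ranks correspond to $(d,t)=(5,2)$ or $(2,5)$. For these values the two sides of \eqref{eq:dynkin} are equal.

Let $p$ be a point in the support of $S/J$. We claim that the resolution is not minimal at $p$.

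Suppose that it is minimal. After a translation we may assume that $p$ is the origin. All entries of $\tilde{d}_2$ and $\tilde{d}_3$ then vanish at $(x,y,z,w)=(0,0,0,1)$. In particular, the linear entries do not involve $w$.
\begin{itemize}
\item If $h=2$, the matrix $\tilde{d}_2$ is linear, so $\tilde{d}_2=d_2$. Thus $\widetilde{J}\cong I_V\otimes\bC[w]$ as a module.
\item If $h=5$, the matrix $\tilde{d}_3$ is linear, so $\tilde{d}_3=d_3$.
\end{itemize}
In either case we get
\[
\Ext^3_{S[w]}(\widetilde{A},S[w])\cong\Ext^3_S(A_V,S)\otimes\bC[w].
\]
The canonical module of a Cohen--Macaulay ring is faithful. Comparing annihilators therefore gives $\widetilde{J}=I_V\cdot S[w]$, so $J=I_V$. This contradicts the hypothesis and proves the claim.

Consequently the local invariants $(d',t')$ of $J$ at $p$ satisfy $d'\leq d$ and $t'\leq t$, and at least one of these inequalities is strict. So \eqref{eq:dynkin} holds at every $p$, and Corollary \ref{cor:smooth} applies.
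\end{proof}

\begin{prop}\label{prop:MB}
There is a dense open set $G'\subset G^\circ$ over which $U^c\setminus G\to G$ is smooth and surjective of relative dimension $17$. For $V\in G'$, the scheme $X_V\subset\bP(E)$ is smooth and irreducible of dimension $16$, and the cubic form $f(0,u)$ is Morse--Bott along it.
\end{prop}

\begin{proof}
The only translate of $I_V$ which lies in $H^c$ is $I_V$ itself. So Lemma \ref{lem:key} shows that the part of $U^c\setminus G$ over $G^\circ$ is smooth of pure dimension $3n-3$.

By Theorem \ref{thm:djnt}, the closure of the locus of reduced subschemes in $U$ contains $G$. Hence this locus dominates $G$, and so does $U^c\setminus G$. The first assertion now follows from generic smoothness and \eqref{eq:twenty}.

Let $V\in G'$. Then $X_V$ is nonempty and smooth of pure dimension $16$. Any two closed subvarieties of dimension $16$ in $\bP^{26}$ meet, so $X_V$ is irreducible.

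Take a nonzero point $u\in\Sigma_V$. By \eqref{eq:graded}, all partial derivatives of $f$ vanish at $(0,u)$. Let $Q$ be the Hessian of $f$ at this point, a symmetric form on $T_0\oplus E$. Its kernel $K$ is the tangent space to $U^c$. Since $U^c\to G$ is smooth at this point, $K$ surjects onto $T_0$, that is,
\[
K+E=T_0\oplus E.
\]
A vector of $E$ which is $Q$-orthogonal to $E$ is therefore orthogonal to the whole space. So the kernel of $Q|_E$ is $K\cap E$, which is the tangent space to $\Sigma_V$. Finally, $Q|_E$ is the Hessian of $f(0,\cdot)$ at $u$.
\end{proof}

\section{The Cayley plane via Hilbert schemes}\label{sec:main}

\subsection{Statement}

\begin{thm}\label{thm:main}
For all $V$ in a dense open subset of $G$, the following hold.
\begin{itemize}
\item[(i)] There are analytic coordinates $(u,u',u'')$ on $W$ at $I_V$ in which
\[
F=N(u)+q(u').
\]
Here $q$ is a nondegenerate quadratic form and $u''$ consists of $3n-17$ variables. In particular $(H,I_V)\cong(\cC\times\bA^{3n-17},0)$ as analytic germs.
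\item[(ii)] There is an isomorphism of cones $\Sigma_V\cong\cC$. Hence $\rho^{-1}(V)\cong\cC\times\bA^3$.
\end{itemize}
\end{thm}

\subsection{The span of the lifts}

We first rule out the degenerate alternative in Proposition \ref{prop:dichotomy}. Let $L_V\subset E$ be the span of the points of $\Sigma_V$.

\begin{lem}\label{lem:three}
For general $V$, the dimension of $L_V$ is divisible by $3$.
\end{lem}

\begin{proof}
Let $\cL$ be the degree one part of the quotient of $\cR$ by its nilradical. It is a $\GL_3$-equivariant coherent sheaf on $G$. In characteristic zero, the general fibre of $(U^c)_{\red}\to G$ is reduced, so it equals $(\Sigma_V)_{\red}$. The degree one part of the coordinate ring of $(\Sigma_V)_{\red}$ is $L_V^\vee$. Hence $\dim L_V=\rank\cL$ for general $V$.

Let $\zeta$ be a primitive cube root of unity. Let $a\in\GL_3$ be the diagonal matrix with entries $1,\zeta,\zeta^2$, and let $b$ be the cyclic permutation of the coordinates. Their commutator is a scalar matrix of order three. It acts trivially on $S_3$, and it acts on $\cL$ by a primitive cube root of unity, since $\cL$ has weight one.

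In particular $a$ and $b$ are simultaneously diagonalizable on $S_3$. So they have a common fixed point $V_0\in G$, which need not lie in $G^\circ$. They act on the finite-dimensional vector spaces
\[
\Tor_i^{\cO_{G,V_0}}(\cL_{V_0},\bC),
\]
and their commutator acts there by a primitive cube root of unity. A commutator has determinant one, so each of these spaces has dimension divisible by $3$. Since $G$ is smooth and connected, the alternating sum of their dimensions is $\rank\cL$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Take $V\in G'$ satisfying the conclusion of Lemma \ref{lem:three}, and use the coordinates of Lemma \ref{lem:potential}. By Proposition \ref{prop:MB}, we may apply Proposition \ref{prop:dichotomy} to $X_V$ and $f(0,u)$. Since $22$ is not divisible by $3$, a linear change of the variables $u$ gives
\[
X_V=\OP,\qquad f(0,u)=N(u).
\]

It remains to remove the dependence of $f$ on $v$. Consider
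\[
\cX=\Proj\bigl(\bC[[v]][u]/(\partial f)\bigr)\subset\bP^{26}\times\Spec\bC[[v]].
\]
By \eqref{eq:graded} and Proposition \ref{prop:MB}, this is a smooth family over $\bC[[v]]$ with special fibre $\OP$.

We claim that every embedded deformation of $\OP$ is induced by $\GL_{27}$. Both maps
\[
\mathfrak{gl}_{27}\to H^0(\OP,T_{\bP^{26}}|_{\OP})\to H^0(\OP,\cN_{\OP/\bP^{26}})
\]
are surjective. For the first, this follows from the Euler sequence, linear normality and $H^1(\OP,\cO)=0$. For the second, it follows from $H^1(\OP,T_{\OP})=0$. So the orbit map from $\GL_{27}$ to the Hilbert scheme of $\bP^{26}$ is surjective on tangent spaces. Its source is smooth, so it is a smooth morphism, which proves the claim.

After substituting $g(v)u$ for $u$, with a suitable $g\in\GL_{27}(\bC[[v]])$ satisfying $g(0)=1$, we may therefore assume that $\cX=\OP\times\Spec\bC[[v]]$.

The derivatives $\partial f/\partial u_i$ vanish on $\cX$. If we expand $f=\sum_\alpha v^\alpha f_\alpha(u)$, each $f_\alpha$ is thus singular along $\OP$. By \eqref{eq:unique}, we get $f=c(v)N(u)$ with $c(0)=1$. Rescaling $u$ by a cube root of $c(v)$ gives
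\[
f(v,u)=N(u).
\]
These substitutions are $\bC[[v]]$-linear and preserve the grading. Setting $v=0$ in \eqref{eq:graded} gives $\Sigma_V\cong\Spec\bC[u]/(\partial N)=\cC$. This proves (ii).

Let $u''$ consist of $v$ and the three coordinates of the barycentre. By \eqref{eq:twenty}, it has $3n-17$ components. We have found formal coordinates on $W$ in which $F=N(u)+q(u')$. This identity is an analytic equation for the coordinate change. By Artin's approximation theorem \cite{Art68}, it has a convergent solution with the same linear part. This proves (i). \qed

\section{Vanishing cycles and shifted cotangent schemes}\label{sec:app}

In this section $V$ is general in the sense of Theorem \ref{thm:main}.

\subsection{The singular locus}

\begin{cor}\label{cor:sing}
Let $M$ be a smooth quasi-projective threefold and let $m\geq12$. The singular locus of $\Hilb^m(M)$ has irreducible components of dimensions $3m-17$ and $3m-9$.
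\end{cor}

\begin{proof}
Take $h=2$. Using local coordinates, place $\Spec A_V$ at a point of $M$, and add $m-12$ further distinct points. By Theorem \ref{thm:main}, the germ of $\Hilb^m(M)$ at this subscheme is $\cC\times\bA^{3m-17}$. The cone $\cC$ is singular only at its vertex. So the singular locus has local dimension $3m-17$ there.

In the same way, the cone over $\Gr(2,6)$ at $\fm^2$ \cite{Kat94} gives a point at which the singular locus has local dimension $3m-9$.
\end{proof}

\subsection{The stalk of the vanishing cycles}

Put $\varphi=\varphi_F(\bQ_W[\dim W])$, where the vanishing cycle functor is normalized to preserve perverse sheaves.

\begin{cor}\label{cor:stalk}
The stalk of $\varphi$ at $I_V$ has cohomology $\bQ$ in degrees $-3n$, $-3n+8$ and $-3n+17$, and no other cohomology. The Behrend function of $H$ takes the value $(-1)^n$ at $I_V$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main} and the Thom--Sebastiani theorem, the stalk is
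\[
\varphi_N(\bQ_{\bJ}[27])_0[3n-17].
\]
Since $N$ is homogeneous, its Milnor fibre at the origin is $\{N=1\}$. Thus
\[
H^i\bigl(\varphi_N(\bQ_{\bJ}[27])_0\bigr)=\widetilde{H}^{i+26}(\{N=1\},\bQ).
\]
By (C4), this is $\bQ$ for $i=-17,-9,0$ and zero otherwise. The Behrend function is the Euler characteristic of the stalk \cite{Beh09}.
\end{proof}

\subsection{Comparison with shifted cotangent schemes}

\begin{cor}\label{cor:nocut}
Let $\bs{Y}$ be a quasi-smooth derived scheme, and let $o$ be a point of the zero section of $\widetilde{Y}=t_0(\bfT^*[-1]\bs{Y})$. Then the complete local $\bC$-algebras $\widehat{\cO}_{\widetilde{Y},o}$ and $\widehat{\cO}_{H,I_V}$ are not isomorphic.
\end{cor}

\begin{proof}
Choose a minimal presentation of $\bs{Y}$ at $o$ as the derived zero locus of functions $s_1(\eta),\dots,s_r(\eta)$ of order at least two. Then $\widetilde{Y}$ is locally the critical locus of $\sum_ip_is_i(\eta)$, and $o$ is the origin. Let $g(\eta,p)$ be the cubic part of this function. It is linear in $p$ and quadratic in $\eta$. The quadrics in the ideal of the tangent cone of $\widetilde{Y}$ at $o$ are spanned by the partial derivatives of $g$.

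Suppose that the two local rings are isomorphic. By Theorem \ref{thm:main}, the tangent space is then identified with $\bJ\oplus\bC^{3n-17}$ in such a way that the partial derivatives of $g$ and of $N$ span the same space. So $g$ is nonzero and singular along $\cC\times\bC^{3n-17}$. It therefore vanishes on the secant variety $\{N=0\}\times\bC^{3n-17}$, and must be a nonzero multiple of $N$.

Let $\lambda\in\bC^*$ act by scaling $p$. This multiplies $g$ by $\lambda$. It preserves the space of directions in which $g$ is constant, which is $\bC^{3n-17}$. Hence it induces an action on the quotient $\bJ=\bJ_0\oplus\bJ_1$, with weights $0$ and $1$, which multiplies $N$ by $\lambda$.

The one-parameter subgroup with weight $-1$ on $\bJ_0$ and weight $2$ on $\bJ_1$ then preserves $N$. By (C4) it has determinant one, so $\dim\bJ_1=9$.

On the other hand, $g$ is quadratic in $\eta$, so the subspace $\{\eta=0\}$ lies in $\Crit(g)$. Its image in $\bJ$ is $\bJ_1$, so $\bJ_1\subset\cC$. This gives a linear $\bP^8$ in $\OP$, contradicting (C3).
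\end{proof}

\begin{rem}
The stack of finite length $S$-modules is the truncated shifted cotangent stack of the derived stack of finite length $\bC[x,y]$-modules. This is consistent with Corollary \ref{cor:nocut}, because $z$ acts nontrivially on $A_V$, so $A_V$ is not on the zero section.
\end{rem}

\subsection{A question}

Lemma \ref{lem:key} uses the presence of a linear matrix in the resolution, and we do not know what happens without it. For an ideal generated by six general quartics, the numerator of the Hilbert series is obtained from that of $\fm^2$ by doubling all degrees. Five general sextics are related to five general cubics in the same way.

\begin{que}
Up to a smooth factor, is the germ of $\Hilb^{32}(\bA^3)$ at an ideal generated by six general quartics a product of two cones over $\Gr(2,6)$? Is the germ of $\Hilb^{120}(\bA^3)$ at an ideal generated by five general sextics a product of two copies of $\cC$?
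\end{que}

\end{document}
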